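\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\FS}{{\mathfrak F}}
\newcommand{\dalg}{\partial_{\mathrm{alg}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\MS}{SS}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
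\numberwithin{equation}{section}

\title[Algebraic boundaries and strata of the discriminant]{Algebraic boundaries among typical ranks for real forms in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for real forms in any number of variables and for real tensors of any format, each component of an algebraic boundary between typical ranks is dual to a Whitney stratum of the discriminant. For strata with independent simple singularities, the lower of the two ranks is the total Milnor number. For binary forms we obtain the exact list of components.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a real vector space of dimension $N+1$, and let $X\subsetneq\PP^N=\PP(V\otimes\CC)$ be an irreducible variety defined over $\RR$. We write $\hX\subset V$ for the set of real points of the affine cone over $X$, and we assume that it spans $V$. The \emph{real rank} $\rk(f)$ of $f\in V$ is the least $r$ such that $f$ is a sum of $r$ points of $\hX$. If $V$ is a space of forms of degree $d$ and $X$ is the Veronese variety, then $\hX=\{\pm\ell^d\}$ and we get the real Waring rank. Segre varieties give the real tensor rank.

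Let $\cR_r$ be the interior of the set $\{f\in V:\rk(f)=r\}$. The rank $r$ is \emph{typical} if $\cR_r\ne\emptyset$. The boundary of the closure of $\cR_r$ is denoted by $\partial(\cR_r)$, and its Zariski closure in $\PP^N$ is the \emph{algebraic boundary} $\dalg(\cR_r)$. It is empty or a hypersurface.

The best understood case is that of binary forms of degree $d$, whose typical ranks are the integers from $\lceil\frac{d+1}2\rceil$ to $d$, see \cite{Ble}. The boundary for the largest rank was found in \cite{CO,CR}, the one for the smallest rank in \cite{LS}, and all boundaries for $d\le8$ in \cite{BS18}. Brambilla and Staglian\`o \cite[Theorem~0.1]{BS21} then proved that, in every degree, all components are dual varieties to coincident root loci. Their proof rests on the structure of apolar ideals in two variables, and they point to the case of more variables as a largely open problem.

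Beyond binary forms, the published results that we know of concern special ranks or special varieties. For ternary forms and the smallest typical rank, \cite{MMSV} determines the boundary in degree $5$ and some of its components in degrees $4$, $6$ and $7$; see also \cite{Ven}. Plane curves are treated in \cite{BlSi}, and real rank two in \cite{SeSt}.

Our main result extends the theorem of Brambilla and Staglian\`o to any number of variables, and in fact to any variety.

\begin{theorem}[Theorem~\ref{main}]\label{introA}
Let $X$ be smooth. For every typical rank $r$, the algebraic boundary $\dalg(\cR_r)$ is a union of dual varieties to strata of the minimal Whitney stratification of $X^\vee$.
\end{theorem}

For forms, $X^\vee$ is the discriminant hypersurface. In two variables it is stratified by the multiplicities of the roots, and one recovers \cite[Theorem~0.1]{BS21}. Theorem~\ref{main} also allows $X$ to be singular, and it covers the ranks that are not typical: dualizing a second time gives a stratification of $V$ along which both the real rank and the real border rank are constant.

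Next we determine which ranks a stratum can separate, when its singularities are simple.

\begin{theorem}[Theorem~\ref{milnor}]\label{introB}
Let $X$ be smooth, and let $W$ be a component of the algebraic boundary between the typical ranks $r$ and $r+1$. Suppose that a general hyperplane in $W^\vee$ cuts on $X$ a section with only simple (ADE) singularities, whose singular scheme imposes independent conditions on hyperplanes. Then $W^\vee$ is the closure of an equisingular family of codimension $r$, and $r$ is the total Milnor number of the section.
\end{theorem}

For binary forms we show that all the candidates left by Theorem~\ref{introB} do occur. This confirms the expectations stated in \cite[Remark~3.4]{BS21}.

\begin{theorem}[Theorem~\ref{binary}]\label{introC}
For binary forms of degree $d\ge3$ and every typical rank $r$,
\[
\dalg(\cR_r)=\bigcup_\rho(\Delta_\rho)^\vee ,
\]
where $\rho$ ranges over the partitions of $d$ of length $d-r$ or $d-r+1$ whose parts are all at least $2$ and not all equal to $2$.
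\end{theorem}

In three or more variables we do not determine which strata actually contribute to the boundaries.

The idea behind Theorem~\ref{introA} is that adding points of $\hX$ is a convolution of sheaves. The Fourier--Sato transform turns it into a tensor product, and tensor products create no new strata. The relation between this transform and projective duality is well known \cite{Bry,KS}. Duals of singular strata also describe the boundaries of convex hulls \cite{RS,Sinn}, and a link between rank and stratifications of $X^\vee$ was anticipated by Landsberg and Teitler \cite[Section~2]{LT}.

Section~\ref{prelim} collects the background. Theorems~\ref{introA}, \ref{introB} and \ref{introC} are proved in Sections~\ref{secstrata}, \ref{secsimple} and \ref{secbinary}, respectively. The last two sections do not use the Fourier--Sato transform.

\section{Preliminary}\label{prelim}

\subsection{Walls between typical ranks}\label{walls}

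Let $\cB_r$ be the closure of $\{f\in V:\rk(f)\le r\}$. The \emph{real border rank} of $f$ is the least $r$ with $f\in\cB_r$. The set $\Sigma=V\setminus\bigcup_r\cR_r$ is a closed semi-algebraic cone of dimension at most $N$, and the rank is locally constant outside it.

We call a nonzero $f\in\Sigma$ \emph{ordinary} if, near $f$, the set $\Sigma$ coincides with the real cone over an irreducible hypersurface $W_f\subset\PP^N$ which is defined over $\RR$ and smooth at $[f]$. The other nonzero points of $\Sigma$ lie on the singular locus of its Zariski closure, on a component of codimension at least $2$, or on the relative boundary of $\Sigma$ in the real smooth locus. Hence they form a set of dimension at most $N-1$.

If a semi-algebraic set $C\subset V$ is the closure of its interior, then its boundary has local dimension $N$ at every point (see \cite[Lemma~4.5.2]{BCR} and \cite[Section~2]{Sinn}). Therefore:
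\begin{equation}\label{dense}
\text{if the boundary of such a set $C$ lies in $\Sigma$, then ordinary points are dense in it.}
\end{equation}

Near an ordinary point, $\Sigma$ has two sides, and the rank is constant on each of them. If the two ranks are $r$ and $r+1$, we speak of an \emph{$r$-wall point}. Such points form an open subset of $\Sigma$. The \emph{algebraic boundary between $r$ and $r+1$} is the union $\cW_r$ of the hypersurfaces $W_f$, over all $r$-wall points $f$. The next lemma uses the device of adding one point of $\hX$, as in \cite{BBO}.

\begin{lemma}\label{lemwall}
We have $\dalg(\cR_r)=\cW_{r-1}\cup\cW_r$. Near an $r$-wall point $f$, the set $\cB_r$ is the closure of the side of rank $r$, and no neighborhood of $f$ in $\Sigma$ is contained in $\cB_{r-1}$.
\end{lemma}

\begin{proof}
Let $f$ be ordinary. Since $\hX$ spans $V$, some $x\in\hX$ is not tangent to $\Sigma$ at $f$. For small $\varepsilon>0$ the points $f\pm\varepsilon x$ lie on opposite sides, so the ranks of the two sides differ by at most $1$. Now $f$ lies in $\partial(\cR_r)$ if and only if exactly one side has rank $r$. The first claim follows from \eqref{dense}.

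The second claim holds because $\cB_r$ does not meet the open set $\cR_{r+1}$. Finally, if a neighborhood $U$ of $f$ in $\Sigma$ were contained in $\cB_{r-1}$, then $U+\RR x$ would be a neighborhood of $f$ in $V$ contained in $\cB_r$. This contradicts the second claim.
\end{proof}

\subsection{Whitney stratifications}\label{whitney}

A \emph{stratification} of $\PP^N$ is a finite partition into smooth irreducible locally closed subvarieties, such that the closure of each stratum is a union of strata. We call it \emph{real} if complex conjugation permutes the strata. We consider stratifications satisfying Whitney's conditions (a) and (b). Condition (a) says that a limit of covectors conormal to one stratum is conormal to the stratum through the limit point.

Given finitely many closed subvarieties, permuted by conjugation, there is a real Whitney stratification in which each of them is a union of strata \cite{Whi}. A closed subvariety has a unique coarsest Whitney stratification, called \emph{minimal} \cite[Chapter~VI, \S3]{Tei}. We extend it to the ambient space by adding the complement. By uniqueness it is real when the subvariety is defined over $\RR$.

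Let $\cS$ be a real Whitney stratification of $\PP^N$. We denote by $\widehat\cS$ the partition of $V$ into $\{0\}$ and the connected components of the sets $\{f\in V\setminus\{0\}:[f]\in S\}$, for $S\in\cS$. We let
\[
\Lambda(\cS)\subset V\times V^*
\]
be the union of the conormal bundles of the members of $\widehat\cS$. It contains $V\times\{0\}$ and $\{0\}\times V^*$. We use the same notation for stratifications of the dual space $\check\PP^N=\PP(V^*\otimes\CC)$, and we still regard $\Lambda(\cS)$ as a subset of $V\times V^*$.

\begin{lemma}\label{mu}
The partition $\widehat\cS$ is a $\mu$-stratification of $V$ in the sense of \cite[\S8.3]{KS}. In particular, the closure of each member is a union of members.
\end{lemma}

\begin{proof}
A complex Whitney stratification satisfies Verdier's condition (w), by \cite[Chapter~V, Theorem~1.2]{Tei}. A stratum $S$ with a real point is defined over $\RR$, so its real points form a semi-algebraic analytic manifold whose complexified tangent spaces are those of $S$. Thus conditions (b) and (w) pass to the real points, and then to their preimages under the submersion $V\setminus\{0\}\to\PP(V)$. Both conditions are automatic along the vertex. The connected components of the members of a Whitney regular partition satisfy the frontier condition \cite[Chapter~II, \S5]{GWPL}. Finally, (w) is equivalent to the $\mu$-condition \cite{Tro}.
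\end{proof}

\subsection{The Fourier--Sato transform}

We use sheaves of vector spaces over $\ZZ/2$. By a \emph{complex} we mean an object of their bounded derived category, and $\MS(F)$ denotes the microsupport of a complex $F$. We say that $F$ is \emph{locally constant along} a partition if its cohomology sheaves are locally constant on each member.

A complex $F$ on $V$ is \emph{conic} if it is locally constant along the orbits of $\RR_{>0}$. Its \emph{Fourier--Sato transform} is the conic complex $\FS(F)=Rq_{2!}\,q_1^{-1}F$ on $V^*$, where $q_1,q_2$ are the projections of $\{(f,P)\in V\times V^*:P(f)\le0\}$. We need three results from the book of Kashiwara and Schapira.

\begin{enumerate}
\item[(F1)] \cite[Proposition~8.4.1]{KS} A complex on a real analytic manifold is locally constant along a $\mu$-stratification if and only if its microsupport lies in the union of the conormal bundles of the strata.
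\item[(F2)] \cite[Theorem~5.5.5]{KS} For conic $F$, we have $(f,P)\in\MS(F)$ if and only if $(P,-f)\in\MS(\FS(F))$.
\item[(F3)] \cite[Propositions~3.7.14 and 3.7.15]{KS} For conic complexes $F,G$ and a linear map $\sigma$ with transpose ${}^t\sigma$, we have
\[
\FS(R\sigma_!F)\simeq({}^t\sigma)^{-1}\FS(F),\qquad \FS(F\boxtimes G)\simeq\FS(F)\boxtimes\FS(G).
\]
\end{enumerate}
The sign in (F2) plays no role for us, since the sets $\Lambda(\cS)$ are stable under $f\mapsto-f$.

\subsection{Coincident root loci and apolarity}\label{apol}

Let $R=\RR[x,y]$, and let $D=\RR[u,v]$ act on it by $u=\partial_x$, $v=\partial_y$. For $V=R_d$ we have $V^*=D_d$, and the hyperplane $P\in D_d$ cuts the rational normal curve in the divisor of roots of $P$. For a partition $\rho=(\rho_1,\dots,\rho_n)$ of $d$, of length $|\rho|=n$, the \emph{coincident root locus} $\Delta_\rho\subset\check\PP^d$ consists of the products $\prod\ell_k^{\rho_k}$ of powers of complex linear forms. Its dual is a hypersurface if and only if all parts are at least $2$, see \cite[Corollary~7.3]{Katz}.

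Let $f^\perp\subset D$ be the annihilator of $f\in R_d$. By the Apolarity Lemma, $\rk(f)\le r$ if and only if $(f^\perp)_r$ contains a form with $r$ distinct real roots. Two coprime forms $g,h$ of positive degree generate $f^\perp$ for a form $f$ of degree $\deg g+\deg h-2$, unique up to a scalar \cite[Theorem~1.44]{IK}.

We call a nonzero form \emph{hyperbolic} if all its roots are real, not necessarily distinct. For $r\le d$,
\begin{equation}\label{border}
\cB_r=\{f\in R_d:(f^\perp)_r\text{ contains a hyperbolic form}\}.
\end{equation}
Indeed, the kernels of the surjections $h:R_d\to R_{d-r}$ form a vector bundle over the compact set of hyperbolic forms $[h]\in\PP(D_r)$, and the forms with distinct roots are dense in this set.

\section{Algebraic boundaries and strata of the dual variety}\label{secstrata}

For a stratum $S$ we write $S^\vee$ for the dual variety of its closure. It is empty if $S$ is the open stratum.

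\begin{definition}
Let $\cS$ and $\cS'$ be real Whitney stratifications of two mutually dual projective spaces. We say that $\cS'$ is \emph{dual to} $\cS$ if $S^\vee$ is a union of strata of $\cS'$ for every $S\in\cS$.
\end{definition}

By Subsection~\ref{whitney}, such an $\cS'$ exists for every $\cS$. The relation is not symmetric.

\begin{lemma}\label{lemdual}
If $\cS'$ is dual to $\cS$, then $\Lambda(\cS)\subseteq\Lambda(\cS')$.
\end{lemma}

\begin{proof}
Say that $\cS$ stratifies $\PP^N$, and let $(f,P)\in\Lambda(\cS)$. We may assume that $f$ and $P$ are nonzero. If $[f]\in S$, then $([f],[P])$ lies in the conormal variety of $\overline S$. By biduality \cite[Chapter~1]{GKZ}, this is also the conormal variety of $S^\vee$. The irreducible variety $S^\vee$ has a dense stratum $S'\in\cS'$, so $([f],[P])$ is a limit of conormal pairs of $S'$. By condition (a), $f$ is conormal to the stratum through $[P]$.
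\end{proof}

Let $\sigma:V^r\to V$ be the sum map, and let $F$ be the constant sheaf on $\hX$, extended by zero to $V$. Consider the conic complex
\[
G_r=R\sigma_!(F^{\boxtimes r}).
\]

\begin{lemma}\label{stalk}
The stalk of $G_r$ at $f$ is nonzero if and only if $\rk(f)\le r$.
\end{lemma}

\begin{proof}
By base change, the cohomology of the stalk is $H^*_c(Y;\ZZ/2)$, where $Y=\sigma^{-1}(f)\cap\hX^r$. Since $0\in\hX$, the real algebraic set $Y$ is nonempty if and only if $\rk(f)\le r$. It remains to see that $H_c^{\dim Y}(Y;\ZZ/2)\ne0$ when $Y\ne\emptyset$. A nonempty compact real algebraic set has a nonzero fundamental class modulo $2$ \cite[Proposition~11.3.1]{BCR}. If $Y$ is not compact, then $\dim Y>0$, and we apply this to the one-point compactification of $Y$, which is again a real algebraic set \cite[Proposition~3.5.3]{BCR}.
\end{proof}

\begin{theorem}\label{main}
Let $\cX$ be a real Whitney stratification of $\PP^N$ in which $X$ is a union of strata, and let $\cS$ be dual to $\cX$.
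\begin{enumerate}
\item The real rank is locally constant on
\[
U=\{f\in V\setminus\{0\}:[f]\notin S^\vee\text{ for all }S\in\cS\}.
\]
For every $r$, each irreducible component of $\dalg(\cR_r)$ equals $S^\vee$ for some $S\in\cS$.
\item If $\cT$ is dual to $\cS$, then the real rank and the real border rank are constant on each member of $\widehat\cT$.
\end{enumerate}
If $X$ is smooth, one can take for $\cS$ any real Whitney stratification in which $X^\vee$ is a union of strata, for instance the minimal one.
\end{theorem}

\begin{proof}
By Lemma~\ref{mu}, we may apply (F1) to $\widehat\cX$, $\widehat\cS$ and $\widehat\cT$. The sheaf $F$ is locally constant along $\widehat\cX$. Hence (F1) and Lemma~\ref{lemdual} give
\[
\MS(F)\subseteq\Lambda(\cX)\subseteq\Lambda(\cS).
\]
By (F2) and (F1), the complex $\FS(F)$ is locally constant along $\widehat\cS$. The transpose of $\sigma$ is the diagonal map $V^*\to(V^*)^r$, so (F3) yields
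\[
\FS(G_r)\simeq\FS(F)^{\otimes r}.
\]
By the K\"unneth formula this complex is again locally constant along $\widehat\cS$. Using (F1) and (F2) in the opposite direction, we obtain
\begin{equation}\label{ssG}
\MS(G_r)\subseteq\Lambda(\cS)\qquad\text{for all }r\ge1.
\end{equation}

Suppose that $(f,P)\in\Lambda(\cS)$ with $f$ and $P$ nonzero. Then $[f]\in S^\vee$, where $S$ is the stratum through $[P]$. Hence over $U$ the microsupport of $G_r$ lies in the zero section. By (F1), applied to the trivial stratification of $U$, the cohomology sheaves of $G_r$ are locally constant on $U$. As this holds for all $r$, Lemma~\ref{stalk} shows that the rank is locally constant on $U$. Thus each component of $\dalg(\cR_r)$ lies in some $S^\vee$. The component is a hypersurface and $S^\vee$ is a proper irreducible subvariety, so they are equal. This proves (1).

By \eqref{ssG} and Lemma~\ref{lemdual} we have $\MS(G_r)\subseteq\Lambda(\cT)$, so $G_r$ is locally constant along $\widehat\cT$. The members of $\widehat\cT$ are connected. By Lemma~\ref{stalk}, the set $\{\rk\le r\}$ is then a union of members, and by Lemma~\ref{mu} so is its closure $\cB_r$. This proves (2).

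For the last assertion, take $\cX=\{X,\PP^N\setminus X\}$.
\end{proof}

\begin{example}
The partition of binary forms by the multiplicities of their roots is a real Whitney stratification. Indeed, near a form with $n$ distinct roots, the barycenters of the $n$ clusters of roots split off a factor $\CC^n$. The partition is a product along this factor, and the stratum of the form is $\CC^n$ times a point. So Theorem~\ref{main} contains \cite[Theorem~0.1]{BS21}.
\end{example}

\begin{remark}
The proof also applies to the complex cone over $X$, if we regard $V\otimes\CC$ as a real vector space and identify complex linear forms with their real parts. It shows that the complex rank and border rank are constant on the strata of $\cT$, and that every point outside $\bigcup_{S\in\cS}S^\vee$ has the generic complex rank.
\end{remark}

\section{Boundaries dual to strata with simple singularities}\label{secsimple}

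In this section $X$ is smooth of dimension $m$, and we fix a scalar product on $V$. An $r$-wall point need not have rank $r$, so we work with approximate decompositions. They come from a standard penalization argument.

\begin{lemma}\label{approx}
Let $f$ be an $r$-wall point, and let $P\in V^*$ define the tangent hyperplane to $\Sigma$ at $f$. There are sequences $P_\nu\in V^*$ and $x_{1,\nu},\dots,x_{r,\nu}\in\hX$ such that
\[
P_\nu\to P,\qquad \sum_{i=1}^r x_{i,\nu}\to f,\qquad |x_{i,\nu}|\cdot\bigl\|P_\nu|_{T_{x_{i,\nu}}\hX}\bigr\|\to0\quad\text{for all }i.
\]
The last product is understood to be $0$ when $x_{i,\nu}=0$.
\end{lemma}

\begin{proof}
Identify $V^*$ with $V$. By Lemma~\ref{lemwall} we can rescale $P$ so that $f$ is the unique point of $\cB_r$ nearest to $e=f+P$. Let $(x_{i,\nu})_i$ be a minimum point on $\hX^r$ of the proper function
\[
\Bigl|e-\sum_i x_i\Bigr|^2+\frac1\nu\sum_i|x_i|^2.
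\]
The minimum values tend to $|P|^2$, the squared distance from $e$ to $\cB_r$, and the first summand is always at least $|P|^2$. Hence $\sum_i x_{i,\nu}\to f$ and $|x_{i,\nu}|^2/\nu\to0$. Put $P_\nu=e-\sum_i x_{i,\nu}$. If $x_{i,\nu}\ne0$, differentiation in $x_i$ shows that $P_\nu$ and $x_{i,\nu}/\nu$ define the same linear form on $T_{x_{i,\nu}}\hX$. So the product in the statement is at most $|x_{i,\nu}|^2/\nu$.
\end{proof}

For a hyperplane $P$, let $Z_P$ be the singular scheme of $X\cap\{P=0\}$. It is defined on $X$ by a local equation of the section and its partial derivatives. We say that $Z_P$ is \emph{independent} if it is finite and the restriction $V^*\otimes\CC\to H^0(\mathcal O_{Z_P}(1))$ is surjective.

Suppose that $P$ is real and $Z_P$ is independent. For each real point $p$ of $Z_P$, choose a real analytic germ $\gamma_p:(\RR^m,0)\to\hX\setminus\{0\}$ lifting a local parametrization of $X$ at $p$, with coordinates $z=(z_1,\dots,z_m)$. Put
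\[
A_P=\prod_{p\text{ real}}\RR\{z\}\big/\bigl(P\circ\gamma_p,\ \partial_1(P\circ\gamma_p),\dots,\partial_m(P\circ\gamma_p)\bigr).
\]
The map $V^*\to A_P$, $Q\mapsto(Q\circ\gamma_p)_p$, is surjective. Its transpose identifies $A_P^*$ with a subspace of $V$.

\begin{proposition}\label{hankel}
Let $f$ and $P$ be as in Lemma~\ref{approx}, and suppose that $Z_P$ is independent. Then $f\in A_P^*$, and the bilinear form $(a,b)\mapsto f(ab)$ on $A_P$ has rank at most $r$.
\end{proposition}

\begin{proof}
Take the sequences of Lemma~\ref{approx}. We pass to a subsequence and discard the indices $i$ with $x_{i,\nu}\to0$. We may then assume that each $|x_{i,\nu}|$ is bounded away from zero and that $[x_{i,\nu}]$ converges to a real point $p_i\in X$. The last condition in Lemma~\ref{approx} shows that $P$ is tangent to $X$ at $p_i$, that is, $p_i\in Z_P$. Write
\[
x_{i,\nu}=c_{i,\nu}\gamma_{p_i}(z_{i,\nu}),\qquad s_\nu=P_\nu-P,
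\]
so that $z_{i,\nu}\to0$ and $s_\nu\to0$. For $s\in V^*$, put $H_{p,0}(z,s)=(P+s)(\gamma_p(z))$ and $H_{p,j}=\partial H_{p,0}/\partial z_j$. The same condition gives
\begin{equation}\label{small}
c_{i,\nu}H_{p_i,j}(z_{i,\nu},s_\nu)\to0\qquad(0\le j\le m).
\end{equation}

Choose $Q_1,\dots,Q_\tau\in V^*$ mapping to a basis of $A_P$. By the Weierstrass finiteness theorem \cite[Theorem~I.1.10]{GLS} and Nakayama's lemma, their images generate the $\RR\{s\}$-module $\prod_p\RR\{z,s\}/(H_{p,0},\dots,H_{p,m})$. So every $\phi=(\phi_p)\in\prod_p\RR\{z\}$ can be written as
\[
\phi_p(z)=\sum_k a_k(s)\,Q_k(\gamma_p(z))+\sum_j b_{p,j}(z,s)H_{p,j}(z,s),
\]
with analytic germs $a_k$, $b_{p,j}$, where the $a_k$ do not depend on $p$. For large $\nu$ define $\lambda_\nu(\phi)=\sum_i c_{i,\nu}\phi_{p_i}(z_{i,\nu})$. Taking $s=s_\nu$ and using \eqref{small}, we get
\[
\lambda_\nu(\phi)=\sum_k a_k(s_\nu)\,Q_k\Bigl(\sum_i x_{i,\nu}\Bigr)+o(1)\ \longrightarrow\ \sum_k a_k(0)\,Q_k(f).
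\]
The numbers $a_k(0)$ are the coordinates of $\phi$ in $A_P$, so the limit is a linear form $\lambda$ on $A_P$. For $Q\in V^*$ we have $\lambda_\nu(Q)=Q(\sum_i x_{i,\nu})\to Q(f)$. Hence $\lambda=f$. Finally, each matrix $(\lambda_\nu(Q_kQ_l))_{k,l}$ is a sum of at most $r$ matrices of rank at most one, so the limit matrix has rank at most $r$.
\end{proof}

Simple singularities are quasi-homogeneous. So if all points of $Z_P$ are simple, the length of $Z_P$ is the total Milnor number, and the factors of $A_P$ are Milnor algebras. In particular they are complete intersections.

\begin{lemma}\label{smoothing}
Let $P$ be real. If $Z_P$ is independent and all its points are simple singularities, with total Milnor number $\mu$, then $A_P^*\subseteq\cB_\mu$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on the factor of $A_P$ at a point $p$ with Milnor number $k$. The corresponding vector of $V$ is $\lambda(\gamma_p)$, and it suffices to show that it lies in $\cB_k$.

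By the real classification of simple singularities \cite[Part~II]{AGV}, there are real coordinates in which the Jacobian ideal is generated by $z_3,\dots,z_m$ and by the polynomials in the middle column below. (For $m=1$ we omit $z_2$.) We deform them as in the last column, where $\pi_a(z)=\prod_{j=1}^a(z-j\varepsilon)$:
\[
\begin{array}{lll}
A_k & z_1^k,\ z_2 & \pi_k(z_1),\ z_2\\[2pt]
D_k & z_1z_2,\ z_1^2\pm z_2^{k-2}\qquad & z_1z_2,\ z_1^2\pm(z_2+\eta\varepsilon)\pi_{k-3}(z_2)\\[2pt]
E_6,E_8\quad & z_1^2,\ z_2^{k/2} & \pi_2(z_1),\ \pi_{k/2}(z_2)\\[2pt]
E_7 & z_1z_2^2,\ 3z_1^2+z_2^3 & z_1z_2(z_2+\varepsilon),\ 3z_1^2+\pi_3(z_2).
\end{array}
\]
For $D_k$ we choose $\eta\in\{\frac12,-\frac12\}$ so that the second polynomial is negative at the origin when $\varepsilon>0$. In each case, for $\varepsilon>0$ the deformed equations have $k$ distinct real solutions, which tend to the origin as $\varepsilon\to0$.

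The deformed algebra is a complete intersection and is finite over $\RR\{\varepsilon\}$, hence free of rank $k$. Extend $\lambda$ to an $\RR\{\varepsilon\}$-linear form on it. For small $\varepsilon>0$, this extension specializes to a linear combination of the evaluations at the $k$ solutions. Thus $\lambda(\gamma_p)$ is a limit of linear combinations of $k$ points of $\hX$.
\end{proof}

\begin{theorem}\label{milnor}
Let $W$ be an irreducible component of $\cW_r$. Suppose that, for general $[P]\in W^\vee$, the scheme $Z_P$ is independent and all its points are simple singularities, with total Milnor number $\mu$. Then
\[
r=\mu=\codim W^\vee,
\]
and near a general point $W^\vee$ coincides with the locus of hyperplanes whose sections have these singularities. Moreover, if $P$ is the tangent hyperplane at a general $r$-wall point on $W$, then all points of $Z_P$ are real.
\end{theorem}

\begin{proof}
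Let $W^\circ\subset W^\vee$ be a smooth dense Zariski open subset on which the hypotheses hold. We shrink it so that the singular points of the sections form an unramified cover of $W^\circ$, along which their type is locally constant. The $r$-wall points on $W$ are Zariski dense in $W$. So we may take one, say $f$, whose tangent hyperplane $[P]$ lies in $W^\circ$.

Let $L\subset V$ be the real conormal space to the cone over $W^\vee$ at $P$. By biduality, $L$ contains $f$ and lies in the cone over $W$, and $P$ is tangent to $W$ at the points of $L$ near $f$. These are $r$-wall points, so Proposition~\ref{hankel} gives $L\subseteq A_P^*$. Hence
\begin{equation}\label{chain}
\codim W^\vee=\dim L\le\dim A_P\le\mu .
\end{equation}

Consider the classifying map from a neighborhood of $[P]$ in $\check\PP^N$ to the product of the bases of the semiuniversal deformations of the singular points \cite[Chapter~II, \S1]{GLS}. Its differential is the restriction to $Z_P$, so it is a submersion. In the semiuniversal deformation of a simple singularity, only the central fiber has a singular point of the same type. So near $[P]$ the locus of hyperplanes with the same singularities is the preimage of the origin, which is smooth of codimension $\mu$. Near $[P]$ this locus contains $W^\vee$. It follows that equality holds throughout \eqref{chain}. Therefore the locus coincides with $W^\vee$ near $[P]$, all points of $Z_P$ are real, and $L=A_P^*$.

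The algebra $A_P$ is Gorenstein, so a general element of $A_P^*$ defines a nondegenerate bilinear form. Applying Proposition~\ref{hankel} to a general point of $L$ near $f$, we find $\mu\le r$.

Finally, every point of $\Sigma$ near $f$ is an $r$-wall point with tangent hyperplane in $W^\circ$. By Proposition~\ref{hankel} and Lemma~\ref{smoothing} it belongs to $\cB_\mu$. Lemma~\ref{lemwall} now gives $\mu\ge r$.
\end{proof}

\begin{example}
A reduced plane quartic which is not a union of four concurrent lines has only simple singularities. Its singular scheme lies in the complete intersection of two polar cubics, and so it imposes independent conditions on quartics. Thus, for ternary quartics, a component of $\cW_r$ is dual to an equisingular family with total Milnor number $r$, or to a family of nonreduced quartics, or to a family of cones.
\end{example}

\begin{example}
For ternary quintics, $\cW_7$ is the hypersurface of degree $168$ found in \cite{MMSV}. Its general point is $\ell_1^5+\dots+\ell_5^5+\ell_6^4\ell_7$. The dual variety parametrizes quintics with five nodes and a cusp, whose total Milnor number is indeed $7$.
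\end{example}

\section{The components of the boundaries for binary forms}\label{secbinary}

Now let $V=R_d$, with $d\ge3$. We call a partition of $d$ \emph{admissible} if its parts are all at least $2$ and not all equal to $2$. For each admissible partition we construct a point on the corresponding boundary. As in \cite{Ble,BS18}, we do so by prescribing the two generators of the apolar ideal. Their roots come from the following lemma.

\begin{lemma}\label{nodes}
Let $n,r\ge1$, and put $\theta_j=j\pi/n$ for $1\le j\le n$. There are positive numbers $\alpha_1,\dots,\alpha_n$ with sum $1$ and distinct $t_1,\dots,t_n\in(0,\pi)$ with the following properties.
\begin{enumerate}
\item The function $\Phi(t)=\sum_j\alpha_j\log|\sin(\theta_j-t)|$ attains its maximum on $[0,\pi)$ exactly at $t_1,\dots,t_n$.
\item The only $e\in\ZZ^n$ with all $|e_k|\le r$ that satisfies
\begin{equation}\label{relations}
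\sum_k e_k=0,\qquad\sum_k e_k\log|\sin(\theta_j-t_k)|=0\ \text{ for all }j,\qquad\sum_k e_kt_k\in\pi\ZZ
\end{equation}
is $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t_k^0=(k-\frac12)\pi/n$. The matrix $C=(\log|2\sin(\theta_j-t_k^0)|)_{j,k}$ is circulant. Its eigenvectors $(\exp(2\pi ibk/n))_k$, for $1\le b\le n-1$, span the space of vectors with sum zero. From the Fourier series $\log|2\sin t|=-\sum_{l\ne0}\exp(-2ilt)/(2|l|)$, the $b$-th eigenvalue is, up to a factor of modulus one,
\[
\sum_{k=1}^n\exp(2ibt_k^0)\log|2\sin t_k^0|
=-\frac n2\sum_{s\in\ZZ}\frac{(-1)^s}{|b+sn|}
=-\frac n2\int_0^1\frac{z^{b-1}-z^{n-b-1}}{1+z^n}\,dz .
\]
This vanishes only for $2b=n$. So a vector with sum zero in the kernel of $C$ is zero if $n$ is odd, and is a multiple of $((-1)^k)_k$ if $n$ is even.

For odd $n$, take $\alpha_j=1/n$ and $t_k=t_k^0$. Then $n\Phi(t)=\log|\sin nt|$ up to an additive constant, and both properties hold.

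For $n=2m$, take $t_k=t_k^0+(-1)^k\delta$, where $\delta>0$ is small and $\delta/\pi$ is irrational. Put $a=\sin^2(\pi/4-m\delta)$. Let $\alpha_j=a/m$ for even $j$ and $\alpha_j=(1-a)/m$ for odd $j$. Up to an additive constant,
\[
m\Phi(t)=a\log|\sin mt|+(1-a)\log|\cos mt| .
\]
This is maximal exactly where $\sin^2mt=a$, that is, at the points $t_k$. In (2) there are only finitely many vectors $e$ to consider. By continuity, for small $\delta$ the first two conditions in \eqref{relations} force $e_k=(-1)^kc$ with $c\in\ZZ$. Then $\sum_k e_kt_k=c(\pi/2+n\delta)$, and the third condition gives $c=0$.
\end{proof}

\begin{proposition}\label{example}
Let $\rho$ be an admissible partition of $d$ of length $n$, and let $r=d-n$. There is a form $f_0$ on the boundary of $\cB_r$ such that $(f_0^\perp)_r$ contains exactly one hyperbolic form $h$, up to scalars. The roots of $h$ have multiplicities $\rho_1-1,\dots,\rho_n-1$.
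\end{proposition}

\begin{proof}
For $t\in\RR$ let $\ell_t=v\cos t-u\sin t$, so that
\[
\ell_t(\cos\theta,\sin\theta)=\sin(\theta-t),\qquad\ell_t(1,i)=i\exp(it).
\]
With the notation of Lemma~\ref{nodes}, put
\[
h=\prod_{k=1}^n\ell_{t_k}^{\rho_k-1},\qquad b=\prod_{j=1}^n\ell_{\theta_j},\qquad g=(u^2+v^2)\,b .
\]
Since $\rho$ is admissible, we have $r-n\ge1$. Hence there is a real form $w$ of degree $r-n$ with $(bw)(1,i)=h(1,i)$. For $0\le\varepsilon<1$ let $h_\varepsilon=h-\varepsilon bw$. This form agrees with $h$ at the real roots of $g$, and with $(1-\varepsilon)h$ at $(1,\pm i)$. In particular it is coprime to $g$. So $(g,h_\varepsilon)=f_\varepsilon^\perp$ for a form $f_\varepsilon$ of degree $(n+2)+r-2=d$. As $f_\varepsilon$ spans the annihilator of the hyperplane $(g,h_\varepsilon)_d$, we can choose it continuously in $\varepsilon$.

Suppose that $(f_\varepsilon^\perp)_r$ contains a hyperbolic form $q$. After scaling, $q=\ell_{s_1}\cdots\ell_{s_r}$ with $s_l\in[0,\pi)$, and $q\equiv ch_\varepsilon$ modulo $g$ for some $c\in\RR$. Evaluation at $(1,i)$ gives $|c|=1/(1-\varepsilon)$. Evaluation at the real roots of $g$ gives
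\[
\sum_{l=1}^r\Phi(s_l)=\sum_j\alpha_j\log|q(\cos\theta_j,\sin\theta_j)|=\log|c|+r\max\Phi .
\]
For $\varepsilon>0$ this is impossible. By \eqref{border} we have $f_\varepsilon\notin\cB_r$ for $\varepsilon>0$, while $f_0\in\cB_r$. Thus $f_0$ lies on the boundary of $\cB_r$.

For $\varepsilon=0$ we have $c=\pm1$, and every $s_l$ is one of the $t_k$. So $q=h\prod_k\ell_{t_k}^{e_k}$ with integers $|e_k|\le r$ of sum zero. The equality $q=\pm h$ at the roots of $g$ gives the other two conditions in \eqref{relations}. Hence $q=h$.
\end{proof}

\begin{theorem}\label{binary}
For binary forms of degree $d\ge3$ and every $r$, the irreducible components of $\cW_r$ are exactly the hypersurfaces $(\Delta_\rho)^\vee$, where $\rho$ is admissible of length $d-r$. Consequently, the components of $\dalg(\cR_r)$ are those given by the admissible partitions of length $d-r$ or $d-r+1$.
\end{theorem}

\begin{proof}
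Let $P$ be a form whose roots have multiplicities $\rho_1,\dots,\rho_n$. A root of multiplicity $\rho_k\ge2$ is a singularity of type $A_{\rho_k-1}$. Thus $Z_P$ has length $d-n<d$, and so it is independent. By Theorem~\ref{milnor}, each component of $\cW_r$ is $(\Delta_\rho)^\vee$ for some $\rho$ of length $d-r$. It is a hypersurface, so all parts are at least $2$. Since $r$ is typical, we have $2r\ge d+1$, and the parts cannot all equal $2$.

Conversely, let $\rho$ be admissible of length $n=d-r$, so that $2r>d$. Take $f_0$ and $h$ as in Proposition~\ref{example}. No nonzero form of degree $d$ has $r$ distinct multiple roots. Hence the sum map $\hX^r\to V$ is a submersion at every tuple of pairwise independent points, and $\cB_r$ is the closure of its interior. Its boundary lies in $\Sigma$. An ordinary point of this boundary has exactly one side of rank at most $r$, so it is an $r$-wall point. By \eqref{dense}, $f_0$ is a limit of $r$-wall points $f^{(\nu)}$.

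We may take the $f^{(\nu)}$ general on a single component $(\Delta_{\rho'})^\vee$ of $\cW_r$, where $|\rho'|=n$. By Theorem~\ref{milnor}, the tangent hyperplane at $f^{(\nu)}$ is a product $\prod_k l_{k,\nu}^{\rho'_k}$ of powers of real linear forms, which we take of norm one. By Proposition~\ref{hankel}, $f^{(\nu)}$ is annihilated by all multiples of degree $d$ of $\prod_k l_{k,\nu}^{\rho'_k-1}$, and hence by this form itself. Passing to a convergent subsequence, we find real linear forms $l_k$ with
\[
0\ne\prod_{k=1}^n l_k^{\rho'_k-1}\in(f_0^\perp)_r .
\]
This product is hyperbolic, so it is proportional to $h$. As $h$ has $n$ distinct roots, we conclude that $\rho'=\rho$. Therefore $(\Delta_\rho)^\vee$ is a component of $\cW_r$. The last assertion follows from Lemma~\ref{lemwall}.
\end{proof}

\begin{example}
In degree $9$, the first case not covered by \cite{BS18}, we obtain
\begin{align*}
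\cW_5&=(\Delta_{(3,2,2,2)})^\vee, &
\cW_6&=(\Delta_{(5,2,2)})^\vee\cup(\Delta_{(4,3,2)})^\vee\cup(\Delta_{(3,3,3)})^\vee,\\
\cW_8&=(\Delta_{(9)})^\vee, &
\cW_7&=(\Delta_{(7,2)})^\vee\cup(\Delta_{(6,3)})^\vee\cup(\Delta_{(5,4)})^\vee .
\end{align*}
In even degree $d=2k$, the catalecticant hypersurface $(\Delta_{(2^k)})^\vee$ is never a component of a boundary.
\end{example}

\end{document}
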